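\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}

\title{A short proof of the Alperin-McKay Conjecture for metacyclic, minimal non-abelian defect groups}
\author{Claude}
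\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Sambale determined the number of characters of height $0$ in a $p$-block with metacyclic, minimal non-abelian defect groups for odd $p$, and deduced the Alperin-McKay Conjecture for these blocks. We give a direct proof of his theorem. A cyclic group of linear characters of the defect group permutes the irreducible characters of the block. We show that the characters of height $0$ are precisely those in the regular orbits, and we count these orbits as the dimension of an eigenspace. No estimates on the number of ordinary or Brauer characters of the block are needed.
\end{abstract}

\section{Introduction}
Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, taken over an algebraically closed field. As usual, $k(B)$ and $l(B)$ count the irreducible ordinary and Brauer characters of $B$, and $k_i(B)$ counts the irreducible characters of height $i$. The Alperin-McKay Conjecture predicts that $k_0(B)$ does not change when $B$ is replaced by its Brauer correspondent in $\N_G(D)$.

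This note deals with the case where $D$ is metacyclic and minimal non-abelian. For $p=2$ either $|D|=8$ or $B$ is nilpotent (see \cite{Sambale2}). In both cases $k_0(B)=|D:D'|$ by \cite{BrauerDihedral,Olsson,BPnil}, and the conjecture follows. From now on let $p$ be odd. Then R\'edei's classification gives
\begin{equation}\label{pres}
D=\langle x,y\mid x^{p^m}=y^{p^n}=1,\ yxy^{-1}=x^{1+p^{m-1}}\rangle
\end{equation}
for some $m\ge 2$ and $n\ge 1$. Sambale \cite{SambaleAMC} expressed $k_0(B)$ in terms of $m$, $n$ and the inertial index $e(B)$ (Theorem~\ref{AMC} below). His proof plays three estimates from \cite{SambaleHZC} against each other, together with a divisibility theorem of Robinson \cite{Robinson}. The first estimate is a lower bound on $k(B)$. It depends on the inequality $l(B)\ge e(B)$, which is obtained from the theory of lower defect groups. The other two are upper bounds on $k_0(B)$ and on $\sum p^{2i}k_i(B)$. They come from the work of H\'ethelyi, K\"ulshammer and Sambale \cite{HKS} on generalized decomposition numbers and quadratic forms.

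Later work treats these blocks within the larger class of blocks with cyclic hyperfocal subgroup. For that class Watanabe \cite{Watanabe} computed $k(B)$ and $l(B)$. Hu and Zhou constructed an isotypy with a local block when $D$ is abelian modulo the hyperfocal subgroup (see the introduction of \cite{HZZ}), and Hu, Zhang and Zhou \cite{HZZ} described the hyperfocal subalgebra up to Rickard equivalence. These results give more than a value of $k_0(B)$, and they need considerably more machinery.

Our proof uses neither the three estimates nor the later results. The cyclic group $\Lambda=\Irr(D/\langle x\rangle)$ acts on $\Irr(B)$ by the Brou\'e-Puig construction. We show that a character has height $0$ if and only if its stabilizer in $\Lambda$ is trivial. The number of regular orbits is the multiplicity of a faithful character in the permutation module, and this can be read off from the single coset $y\langle x\rangle$.

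The action of $\Lambda$ and its freeness on the characters of height $0$ are due to Robinson \cite{Robinson}, and Sambale \cite{SambaleAMC} brought them to the present problem. The subsections we use already occur in \cite{SambaleHZC}. Counting orbits by eigenvalues is a variant of Brauer's Permutation Lemma, and averaging over Galois conjugates is a classical device of Burnside and Brauer. The new points are the converse of Robinson's result for our blocks (Proposition~\ref{stab}) and the resulting exact count. Section~2 contains only known material, and the proof itself is given in Section~3.

\section{Subsections}
Let $D$ be as in \eqref{pres}. Then $D'=\langle x^{p^{m-1}}\rangle$ has order $p$ and $\Z(D)=\Phi(D)=\langle x^p,y^p\rangle$. Hence the conjugacy class of a non-central element $u$ is $uD'$. Since $p$ is odd, the map $u\mapsto u^p$ is an endomorphism of $D$.

Choose a maximal $B$-subpair $(D,b_D)$, and let $\mathcal{F}$ be the corresponding fusion system. Stancu \cite[Proposition~5.4]{Stancu} showed that saturated fusion systems on metacyclic groups of odd order are controlled. This means that every morphism in $\mathcal{F}$ extends to an element of $\Aut_{\mathcal{F}}(D)$. Thus $\mathcal{F}$ is the fusion system of $L:=D\rtimes E$, where $E$ is a complement to $\Inn(D)$ in $\Aut_{\mathcal{F}}(D)$. The order of the $p'$-group $E$ is $e:=e(B)$. The following normalization is contained in \cite[Theorem~2.5]{Gao}. We include a proof for completeness.

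\begin{Lemma}\label{aut}
We have $e\mid p-1$, and the generators in \eqref{pres} can be chosen such that every $1\ne\alpha\in E$ satisfies $\alpha(y)=y$ and $\alpha(x)=x^a$ for some $a\not\equiv 1\pmod{p}$.
\end{Lemma}
\begin{proof}
Let $\alpha\in E$, and write $\alpha(x)=x^ay^b$ and $\alpha(y)=x^cy^d$. Applying $\alpha$ to $w:=[y,x]=x^{p^{m-1}}$ gives $w^{ad-bc}=w^ay^{bp^{m-1}}$. If $n\ge m$, this forces $p\mid b$. If $n<m$, then $\alpha(y)^{p^n}=1$ forces $p\mid c$. In either case $\alpha(w)=w^a=w^{ad}$, and $\alpha$ has the eigenvalues $a$ and $d\equiv1\pmod{p}$ on $D/\Phi(D)$. Since $\alpha$ has $p'$-order, $a\equiv 1\pmod{p}$ implies $\alpha=1$. So $E$ acts faithfully on $D'$, and $e\mid p-1$.

We may assume that $E\ne 1$. Put $Q:=[D,E]$ and $C:=\C_D(E)$. Then $D'\le Q$ and $C\cap D'=1$. Coprime action gives $D/D'=Q/D'\times CD'/D'$, and the eigenvalues show that both factors are cyclic. Hence $D=Q\rtimes C$ with $C$ cyclic. Now $w$ is a $p^{m-1}$-th power but not a $p^m$-th power in $D$, and therefore the same holds in $Q$. It follows that $D'\le\Phi(Q)$ and that $Q$ is cyclic of order $p^m$. Since $[Q,C]=D'$, suitable generators $x$ of $Q$ and $y$ of $C$ have the required properties.
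\end{proof}

We fix such generators. Then $L/\langle x\rangle$ is abelian, and $E$ acts freely on the non-trivial elements of $\langle x\rangle$ and of $\langle x\rangle/D'$.

Every $u\in D$ determines a subsection $(u,b_u)$ with $(\langle u\rangle,b_u)\le(D,b_D)$. As $\mathcal{F}$ is controlled, $b_u$ has defect group $\C_D(u)$, and its fusion system is that of $\C_L(u)$ (see \cite[Theorem~IV.3.19]{AKO}).

\begin{Lemma}\label{local}\hfill
\begin{enumerate}[(i)]
\item Let $1\ne z\in\langle x^p\rangle$. Then the $\mathcal{F}$-class of $z$ has $e$ elements and $l(b_z)=1$.
\item The coset $y\langle x\rangle$ consists of the $\mathcal{F}$-class of $y$ and $(p^{m-1}-1)/e$ further $\mathcal{F}$-classes. We have $l(b_y)=e$, and $l(b_u)=1$ for $u$ in the further classes.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (i) we have $\C_L(z)=D$. The $D$-classes in $y\langle x\rangle$ are the $p^{m-1}$ cosets $yx^iD'$. The group $E$ fixes $yD'$ and permutes the other cosets freely. This gives the number of classes in (ii), and it shows that $\C_L(u)\le D$ for $u\in y\langle x\rangle\setminus yD'$. Thus $b_z$ and $b_u$ are nilpotent, and so each has only one irreducible Brauer character \cite{BPnil}.

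Finally, $\C_L(y)=(\langle x^p\rangle\rtimes E)\times\langle y\rangle$. Hence $b_y$ dominates a block $\overline{b_y}$ of $\C_G(y)/\langle y\rangle$ with cyclic defect group of order $p^{m-1}$ and inertial index $e$, and $l(b_y)=l(\overline{b_y})$ (see \cite[Section~5.8]{NT}). By Dade \cite{Dade}, the number of irreducible Brauer characters of a block with cyclic defect groups is its inertial index.
\end{proof}

Let $\mathcal{R}$ be a transversal for the $\mathcal{F}$-classes of $D$, and let $V$ be the complex span of $\Irr(B)$ with its usual inner product. For $\chi\in\Irr(B)$ and $u\in D$, let $\chi^u$ be the class function on $G$ which vanishes outside the $p$-section of $u$ and satisfies
\[\chi^u(us)=\sum_{\phi\in\IBr(b_u)}d^u_{\chi\phi}\phi(s)\]
for all $p$-regular $s\in\C_G(u)$. Here the $d^u_{\chi\phi}$ are the generalized decomposition numbers. The function $\chi^u$ depends only on the $\mathcal{F}$-class of $u$. If $l(b_u)=1$, we omit the index $\phi$. We write $h(\chi)$ for the height of $\chi$, and $\nu$ for an extension of the $p$-adic valuation to the algebraic numbers with $\nu(p)=1$.

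We need three standard results, none of which is special to our defect groups.

\begin{Proposition}[Brauer, Brou\'e-Puig]\label{tools}\hfill
\begin{enumerate}[(i)]
\item There is an orthogonal decomposition $V=\bigoplus_{u\in\mathcal{R}}V_u$ with $\dim V_u=l(b_u)$ such that $\chi^u$ is the component of $\chi\in\Irr(B)$ in $V_u$. If $z\in\Z(D)$ and $l(b_z)=1$, then $|D|(\chi^z,\psi^z)=d^z_\chi\overline{d^z_\psi}$ for $\chi,\psi\in\Irr(B)$.
\item If $z\in\Z(D)$ and $\chi,\psi\in\Irr(B)$ with $h(\psi)=0$, then $\nu\bigl(|D|(\chi^z,\psi^z)\bigr)=h(\chi)$.
\item If $\eta$ is a generalized character of $D$ which is constant on $\mathcal{F}$-classes, and $\chi\in\Irr(B)$, then
\[\eta*\chi:=\sum_{u\in\mathcal{R}}\eta(u)\chi^u\]
is an integral linear combination of $\Irr(B)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Part (i) restates Brauer's Second Main Theorem and the orthogonality relations for generalized decomposition numbers (see \cite[Section~IV.6]{Feit}). Part (ii) is Brauer's result on the contributions of major subsections \cite[(5G), (5H)]{Brauer} (see also \cite[Section~V.9]{Feit}). Part (iii) is the theorem of \cite{BPstar}.
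\end{proof}

\section{The Alperin-McKay Conjecture}
The characters in $\Lambda:=\Irr(D/\langle x\rangle)\cong C_{p^n}$ are constant on $\mathcal{F}$-classes. For $\lambda\in\Lambda$ and $\chi\in\Irr(B)$, the generalized character $\lambda*\chi$ has norm $1$ and degree $\chi(1)$, so it lies in $\Irr(B)$. In this way $V$ becomes a permutation module for $\Lambda$, and $\lambda$ acts on $V_u$ as the scalar $\lambda(u)$. Let $\Lambda_\chi$ be the stabilizer of $\chi$.

\begin{Proposition}\label{stab}
For $\chi\in\Irr(B)$ we have $|\Lambda_\chi|>p^{2h(\chi)-2}$. Moreover, $\Lambda_\chi=1$ if and only if $h(\chi)=0$.
\end{Proposition}
\begin{proof}
Put $h:=h(\chi)$ and $S:=\langle x^p\rangle\setminus\{1\}$. For $z\in S$ we have $l(b_z)=1$ by Lemma~\ref{local}. Choose $\psi\in\Irr(B)$ of height $0$. Proposition~\ref{tools}(i) and (ii), applied first to $\psi,\psi$ and then to $\chi,\psi$, give $\nu(d^z_\chi)=h$. The numbers $d^z_\chi$ lie in $\mathbb{Z}[\zeta]$ for a primitive $p^{m-1}$-th root of unity $\zeta$, and the Galois automorphism $\zeta\mapsto\zeta^k$ sends $d^z_\chi$ to $d^{z^k}_\chi$. Therefore $\prod_{z\in S}d^z_\chi$ is a non-zero rational integer divisible by $p^{h|S|}$. By the inequality of arithmetic and geometric means,
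\[\sum_{z\in S}|d^z_\chi|^2\ge|S|p^{2h}.\]
The sum $\sum_{\lambda\in\Lambda}\lambda(u)$ equals $p^n$ for $u\in\langle x\rangle$ and vanishes otherwise. Since $\chi^1\ne0$ and $S$ is a union of $\mathcal{F}$-classes of size $e\le p-1$, we obtain
\[|\Lambda_\chi|=\sum_{\lambda\in\Lambda}(\lambda*\chi,\chi)=p^n\sum_{u\in\mathcal{R}\cap\langle x\rangle}(\chi^u,\chi^u)>\frac{p^n}{e}\sum_{z\in S}\frac{|d^z_\chi|^2}{p^{m+n}}\ge\frac{p^{m-1}-1}{p-1}\,p^{2h-m}\ge p^{2h-2}.\]
In particular, $\Lambda_\chi=1$ implies $h=0$.

The other implication is a case of \cite[Theorem~1]{Robinson}, and it can be seen as follows. Let $h=0$, and let $\rho$ and $\tau$ be the regular characters of $D$ and $D/D'\langle y\rangle$ respectively. Both are constant on $\mathcal{F}$-classes. The sum of all linear characters of $D$ is $\sum_{\lambda\in\Lambda}\tau\lambda$, and this differs from $\rho$ by $p$ times a character. Hence Proposition~\ref{tools}(iii) gives a congruence of integers
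\[|D|(\chi^1,\chi^1)=(\rho*\chi,\chi)\equiv\sum_{\lambda\in\Lambda}\bigl(\tau*(\lambda*\chi),\chi\bigr)\pmod{p}.\]
The left hand side is prime to $p$ by Proposition~\ref{tools}(ii). The right hand side is divisible by $|\Lambda_\chi|$, because its summands are constant on the cosets of $\Lambda_\chi$. Thus $\Lambda_\chi=1$.
\end{proof}

It remains to count the regular orbits.

\begin{Theorem}[Sambale \cite{SambaleAMC}]\label{AMC}
Let $p$ be an odd prime, and let $B$ be a $p$-block of a finite group $G$ whose defect group $D$ is metacyclic and minimal non-abelian, with $m$ and $n$ as in \eqref{pres}. Then
\[k_0(B)=\biggl(\frac{p^{m-1}-1}{e(B)}+e(B)\biggr)p^n,\]
and $B$ satisfies the Alperin-McKay Conjecture.
\end{Theorem}
\begin{proof}
By Proposition~\ref{stab}, $k_0(B)=rp^n$ where $r$ is the number of regular orbits of $\Lambda$ on $\Irr(B)$. Consider the faithful linear character $\omega\colon\lambda\mapsto\lambda(y)$ of $\Lambda$. It occurs once in the permutation character of a regular orbit, and it does not occur for any other orbit. So $r$ is the dimension of the $\omega$-eigenspace of $V$. This eigenspace is the sum of the $V_u$ with $u\in y\langle x\rangle$. Now Lemma~\ref{local} yields
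\[r=\sum_{u\in\mathcal{R}\cap y\langle x\rangle}l(b_u)=\frac{p^{m-1}-1}{e}+e.\]
The Brauer correspondent of $B$ in $\N_G(D)$ also has defect group $D$ and inertial index $|\N_G(D,b_D):D\C_G(D)|=e$. Hence the same formula applies to it.
\end{proof}

The inequality in Proposition~\ref{stab} also gives the bound on heights found in \cite{SambaleAMC}.

\begin{Corollary}
In the situation of Theorem~\ref{AMC} we have $k_i(B)=0$ for $i\ge 2$.
\end{Corollary}
\begin{proof}
Let $\chi\in\Irr(B)$. Since $y^p\in\Z(D)$, Proposition~\ref{tools}(ii) shows that $\chi^{y^p}\ne 0$. Therefore $\lambda(y^p)=1$ for all $\lambda\in\Lambda_\chi$, and $p^{2h(\chi)-2}<|\Lambda_\chi|\le p$.
\end{proof}

\end{document}
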